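\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm1}{Main Theorem 1}
\newtheorem*{mainthm2}{Main Theorem 2}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\graph}{graph}

\title[High-dimensional Weierstrass functions]{A short proof of the dimension formula for high-dimensional Weierstrass functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi:\R\to\R^d$ be real analytic and periodic, let $b\ge2$ be an integer and let $1/b<\lambda<1$. Ren and Shen found the box and Hausdorff dimensions of the graph of $W(x)=\sum_{n\ge0}\lambda^n\phi(b^nx)$. We give a short, self-contained proof of their formula, with no entropy and no Ledrappier--Young theory. The increments of $W$ define a skew product flow over the $b$-adic solenoid. If this flow is ergodic, Hopf's ratio theorem gives one term of the formula as a lower bound. If it is not, Lusin's theorem and a counting argument give the other.
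\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the vector-valued Weierstrass function
\begin{equation}\label{eq:W}
W(x)=\sum_{n=0}^{\infty}\lambda^n\phi(b^nx),\qquad x\in\R,
\end{equation}
where $b\ge2$ is an integer, $1/b<\lambda<1$ and $\phi:\R\to\R^d$ is $\Z$-periodic. Write $\graph W=\{(x,W(x)):0\le x<1\}$, and let $\pi_V$ be the orthogonal projection onto a linear subspace $V$ of $\R^d$. Directions in which $W$ is Lipschitz add nothing to the dimension of the graph. They are counted by
\[
q=q(\phi,\lambda,b)=\max\{\dim V:\ \pi_VW\text{ is Lipschitz}\}.
\]
Our purpose is to give a simple proof of the following theorem of Ren and Shen \cite{RS24}.

\begin{mainthm1}
For every real analytic $\Z$-periodic $\phi:\R\to\R^d$, every integer $b\ge2$ and every $\lambda\in(1/b,1)$,
\[
\dim_B\graph W=\dim_H\graph W=\min\bigl\{\log_{1/\lambda}b,\ 1+(d-q)(1+\log_b\lambda)\bigr\}.
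\]
\end{mainthm1}

The original proof combines the Ledrappier--Young formula, Hochman's inverse theory for entropy in $\R^d$, an induction on $d$, and the dichotomy, transversality estimates and partitions of a function space developed in \cite{RS21}. We quote none of these, and we do not assume the case $d=1$. Apart from textbook analysis, the only results we use are the ergodic theorems of Birkhoff and Hopf.

For completeness we include the companion result of \cite{RS24} on the dependence of $q$ on $\lambda$. Its proof is a condensed form of the one given there.

\begin{mainthm2}
Let $\phi$ be non-constant, $\Z$-periodic and $C^3$, and put $p=\min_{\lambda\in(1/b,1)}q(\phi,\lambda,b)$. Then $p<d$, and $q(\phi,\lambda,b)=p$ for all but finitely many $\lambda\in(1/b,1)$.
\end{mainthm2}

\medskip
{\bf An application.} As in \cite{RS24}, the formula covers the complex Weierstrass function of Bara\'nski \cite{Bar}.

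\begin{corollary}\label{cor}
If $\phi(x)=e^{2\pi ix}\in\mathbb C=\R^2$, then both dimensions of $\graph W$ equal $\min\{\log_{1/\lambda}b,\,3+2\log_b\lambda\}$.
\end{corollary}

\medskip
{\bf Historical remarks.}
For $d=1$, the box dimension was computed by Kaplan, Mallet-Paret and Yorke \cite{KMY} and by Hu and Lau \cite{HL}. Ledrappier \cite{Led} reduced the Hausdorff dimension to the dimension of certain projected measures. This approach settled the case $\phi(x)=\cos2\pi x$, for $\lambda$ near $1$ in \cite{BBR} (see also Keller \cite{Kel}) and for all $\lambda$ in \cite{Shen}. Ren and Shen \cite{RS21} then treated all analytic $\phi$ with the entropy methods of \cite{Ho14,BHR}. There are two recent extensions of the scalar theorem. Li, Pan, Tong and Xu \cite{LPTX} allow $\phi\in C^r$ with $r>1$, using Ledrappier--Young theory and sumset estimates. Liu \cite{Liu} allows every real $b>1$; for integer $b$ he iterates an averaged projection estimate. We do not recover these extensions. For $d\ge2$ we know of no earlier proof of Main Theorem 1 other than that of \cite{RS24}.

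Several of our ingredients are borrowed. The two-sided series \eqref{eq:F} goes back to \cite{KMY,MW}. Liu \cite{Liu} studies it on the same compact group as we do, and also bounds the dimension through its occupation times; compare \cite{Kel}. The Fourier criterion of Lemma \ref{lem:fourier} is known \cite{KMY,RS24}, and Lemma \ref{lem:sep} is a version of the separation property of \cite{RS21}. Hochman \cite{Ho14,Ho15} discovered that, under exponential separation, a loss of dimension forces a measure to be saturated along a subspace. Short entropy arguments in this direction have recently been found for self-similar measures; see Kittle and Kogler \cite{KK} and the work cited there. The group of periods in Lemma \ref{lem:gap} comes from Schmidt's theory of essential values \cite{Sch}. Obtaining extra invariance from nearby points of a Lusin set is a standard device in measure rigidity \cite{Lin,BQ}. What we believe to be new is the division of the problem according to the ergodicity of a skew product, and the resulting proofs of Theorems A and B below.

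\medskip
{\bf Organization.} In \S\ref{sec:main} we define the flow, state Theorems A and B and deduce Main Theorem 1. Some elementary tools are collected in \S\ref{sec:pre}. Theorem A is proved in \S\ref{sec:A} and Theorem B in \S\ref{sec:B}. Main Theorem 2 and Corollary \ref{cor} are proved in \S\ref{sec:last}.

\section{Main findings}\label{sec:main}

Unless stated otherwise, $\phi$ is real analytic and $d\ge1$. We write $|E|$ for the Lebesgue measure of $E\subset\R$, and put
\[
h=\log_b(1/\lambda)\in(0,1).
\]
The dimension in Main Theorem 1 is then $\min\{1/h,\,1+(d-q)(1-h)\}$.

\subsection{A flow over the solenoid}
Let
\[
\Omega=\{\xi=(\xi_n)_{n\in\Z}\in(\R/\Z)^{\Z}:\ \xi_{n+1}=b\xi_n\text{ for all }n\}.
\]
This is a compact abelian group. Let $\Prob$ be its Haar probability measure and let $\sigma$ be the automorphism $\xi\mapsto b\xi$. We identify $t\in\R$ with $(b^nt)_{n\in\Z}\in\Omega$. The characters of $\Omega$ are the functions $e^{2\pi im\xi_{-n}}$, and they are indexed by the numbers $m/b^n\in\Z[1/b]$. No nontrivial character is trivial on $\R$, and none is periodic under $\sigma$. Hence the flow $\xi\mapsto\xi+t$ is ergodic, all its orbits are dense, and $\sigma$ is ergodic.

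For $\xi\in\Omega$ and $t\in\R$ define
\begin{equation}\label{eq:F}
F(\xi,t)=\sum_{n\in\Z}\lambda^n\bigl(\phi(\xi_n+b^nt)-\phi(\xi_n)\bigr).
\end{equation}
The terms with $n\ge0$ add up to $W(\xi_0+t)-W(\xi_0)$. A term with $n<0$ vanishes at $t=0$ and has Lipschitz constant at most $(b\lambda)^n\|\phi'\|_\infty$. Since $b\lambda>1$, the function $F$ is continuous, and
\begin{equation}\label{eq:lip}
t\mapsto F(\xi,t)-W(\xi_0+t)\quad\text{is Lipschitz}.
\end{equation}
The definition also gives
\begin{align}
F(\xi,s+t)&=F(\xi,s)+F(\xi+s,t),\label{eq:cocycle}\\
F(\sigma^n\xi,b^nt)&=\lambda^{-n}F(\xi,t),\qquad n\in\Z.\label{eq:scale}
\end{align}
By \eqref{eq:cocycle}, the formula
\[
\Phi_t(\xi,y)=\bigl(\xi+t,\ y+F(\xi,t)\bigr)
\]
defines a flow on $\Omega\times\R^d$. It preserves the product of $\Prob$ and Lebesgue measure. It is \emph{ergodic} if every Borel set invariant under all the $\Phi_t$ is null or conull.

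\begin{thmA}
If $\Phi$ is ergodic, then $\dim_H\graph W\ge1+d(1-h)$.
\end{thmA}

\begin{thmB}
If $\Phi$ is not ergodic and $q=0$, then $\dim_H\graph W\ge1/h$.
\end{thmB}

{\bf The ideas of Theorem A.} By Hopf's theorem, $F(\xi,\cdot)$ spends asymptotically at most $\lambda^d$ times as long in the ball of radius $\lambda$ as in the unit ball. Using \eqref{eq:scale}, we collect this factor at most of the scales between $r^h$ and $r$.

\medskip
{\bf The ideas of Theorem B.} The flow translates the fibres of an invariant set by the values of $F$. On a Lusin set, nearby points have nearly equal fibres, so a value of $F$ that links them is nearly a period of the fibre. After a projection, this excludes a whole annulus of values. By \eqref{eq:scale}, the distances between suitable values of the projected function are then confined to a small proportion of all scales. A separated set with this property has few points, so the projected function is almost injective.

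\subsection{Proof of Main Theorem 1}
The vectors $v$ for which $\langle v,W\rangle$ is Lipschitz form a subspace $V_0$, and $\dim V_0=q$. The bi-Lipschitz map $(x,y)\mapsto(x,y-\pi_{V_0}W(x))$ sends $\graph W$ to the graph of $\pi_{V_0^\perp}W$. If $q=d$, this is a segment and the formula holds. Otherwise we replace $\phi$ by $\pi_{V_0^\perp}\phi$ and $\R^d$ by $V_0^\perp$. So we may assume that $q=0$.

Splitting \eqref{eq:W} at the index where $b^n|x-x'|\approx1$ shows that $|W(x)-W(x')|=O(|x-x'|^h)$. The graph over an interval of length $r\le1$ is therefore covered by one ball of radius $O(r^h)$, and also by $O(r^{-d(1-h)})$ balls of radius $r$. Thus
\[
\overline{\dim}_B\graph W\le\min\{1/h,\,1+d(1-h)\}.
\]
Whether or not $\Phi$ is ergodic, Theorem A or Theorem B shows that $\dim_H\graph W$ is at least this minimum. \qed

\begin{remark}
Comparing the bounds shows that, for $q=0$, the flow $\Phi$ is ergodic if $dh<1$ and is not ergodic if $dh>1$.
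\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Occupation times and dimension}

\begin{lemma}\label{lem:mass}
Let $G\subset\Omega$ be a Borel set with $\Prob(G)>0$, and let $s,C,r_0>0$. Suppose that
\[
\bigl|\{t\in[0,r]:\ \xi+t\in G,\ |F(\xi,t)|\le r\}\bigr|\le Cr^s
\]
for all $\xi\in G$ and $0<r<r_0$. Then $\dim_H\graph W\ge s$.
\end{lemma}

The left side increases with $r$, so it is enough to check the hypothesis along a geometric sequence of radii.

\begin{proof}
By Fubini's theorem there are $\omega\in\Omega$ and a compact set $E\subset[0,1]$ with $|E|>0$ and $\omega+E\subset G$. Let $\mu$ be the image of Lebesgue measure on $E$ under $x\mapsto(x,F(\omega,x))$. Let $U$ be a closed set of diameter $r<r_0$ with $\mu(U)>0$, and let $x$ be the least point of $E$ whose image lies in $U$. By \eqref{eq:cocycle}, $F(\omega,x+t)-F(\omega,x)=F(\omega+x,t)$. So the hypothesis at $\xi=\omega+x$ gives $\mu(U)\le Cr^s$.

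By the mass distribution principle, the graph of $F(\omega,\cdot)$ over $[0,1]$ has Hausdorff dimension at least $s$. By \eqref{eq:lip}, it is a bi-Lipschitz image of the graph of $W$ over a full period.
\end{proof}

\subsection{The ergodic theorems}
Given a Borel set $A\subset\Omega$, put
\[
B_N(\xi)=\{0\le n<N:\ \sigma^n\xi\notin A\}.
\]
If $\Prob(A)>1-\eps$, Birkhoff's theorem shows that for almost every $\xi$,
\begin{equation}\label{eq:birk}
\#B_N(\xi)\le\eps N\qquad\text{for all sufficiently large }N.
\end{equation}
We also need the ratio ergodic theorem \cite{Hopf}.

\begin{theorem}[Hopf]\label{thm:hopf}
Let $(\Phi_t)$ be a measurable, measure preserving, conservative and ergodic flow on a $\sigma$-finite measure space $(X,\nu)$. If $U_1,U_2\subset X$ have finite positive measure, then for almost every $z\in X$,
\[
\lim_{T\to\infty}\frac{|\{t\in[0,T]:\Phi_tz\in U_1\}|}{|\{t\in[0,T]:\Phi_tz\in U_2\}|}=\frac{\nu(U_1)}{\nu(U_2)}.
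\]
\end{theorem}

Here \emph{conservative} means that $J(z)=\int_0^\infty g(\Phi_tz)\,dt$ is infinite almost everywhere, for some (equivalently, every) positive integrable $g$. For our flow this follows from ergodicity, by a standard argument. Take $g(\xi,y)=e^{-|y|}$, and suppose that the invariant set $\{J<\infty\}$ is conull. Along its orbits, $J$ decreases continuously and strictly to $0$. For a small $a>0$, ergodicity then implies that the orbit of almost every $z$ contains exactly one point with $J=a$. This point is a measurable invariant function of $z$, so it is almost everywhere constant, and one orbit is conull. This is impossible, because an orbit meets each fibre $\{\xi\}\times\R^d$ at most once.

\subsection{A Fourier criterion}
For an integer $m$ not divisible by $b$, put
\[
c_m=\sum_{k=0}^\infty\lambda^{-k}\,\widehat\phi(mb^k),\qquad\text{where }\ \widehat\phi(l)=\int_0^1\phi(x)e^{-2\pi ilx}\,dx.
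\]

\begin{lemma}\label{lem:fourier}
Let $d=1$ and let $\phi$ be $C^3$. Then $W$ is Lipschitz if and only if all the $c_m$ vanish.
\end{lemma}

\begin{proof}
Every nonzero integer has the form $mb^n$ with $b\nmid m$ and $n\ge0$. Since $\widehat\phi(l)=O(|l|^{-3})$,
\[
\widehat W(mb^n)=\sum_{k=0}^n\lambda^{n-k}\widehat\phi(mb^k)=\lambda^nc_m+O(|mb^n|^{-3}),
\]
uniformly in $m$ and $n$. If all the $c_m$ vanish, then $W$ is $C^1$. If $W$ is Lipschitz, then $\widehat W(mb^n)=O(b^{-n})$, and $c_m=0$ because $\lambda>1/b$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Define the occupation time
\[
L(\xi,T,r)=\bigl|\{t\in[0,T]:\ |F(\xi,t)|\le r\}\bigr|.
\]
Let $0<\eta<1$. Apply Theorem \ref{thm:hopf} to the products of $\Omega$ with the closed balls of radii $\lambda+\eta$ and $1-\eta$ about the origin. By Fubini's theorem, for almost every $\xi$ its conclusion holds at some point $(\xi,y)$ with $|y|<\eta$. For such $y$, the inequality $|F|\le\lambda$ implies $|y+F|\le\lambda+\eta$, and $|y+F|\le1-\eta$ implies $|F|\le1$. Letting $\eta\to0$ along a sequence, we obtain
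\[
\limsup_{T\to\infty}\frac{L(\xi,T,\lambda)}{L(\xi,T,1)}\le\lambda^d\qquad\text{for almost every }\xi.
\]

Fix $0<\eps<1-h$. For $n_0$ large enough, the set
\[
A=\{\xi:\ L(\xi,b^j,\lambda)\le\lambda^{d-\eps}L(\xi,b^j,1)\text{ for all integers }j\ge n_0\}
\]
has measure greater than $1-\eps$. By \eqref{eq:scale}, $L(\xi,b^{-k},\lambda^nr)=b^{-n}L(\sigma^n\xi,b^{n-k},r)$. Hence
\begin{equation}\label{eq:step}
L(\xi,b^{-k},\lambda^{n+1})\le\lambda^{d-\eps}L(\xi,b^{-k},\lambda^n)\qquad\text{if }n\ge k+n_0\text{ and }\sigma^n\xi\in A.
\end{equation}
For every other $n$, the same inequality holds with the factor $1$.

Choose a Borel set $G$ of positive measure on which \eqref{eq:birk} holds with a common threshold for $N$. Let $\xi\in G$, let $k$ be large, and put $N=\lfloor k/h\rfloor$, so that $\lambda^N\ge b^{-k}$. Then \eqref{eq:step} applies to at least $(1-\eps)N-k-n_0$ of the indices $0\le n<N$. Starting from $L(\xi,b^{-k},1)\le b^{-k}$, we get
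\[
L(\xi,b^{-k},b^{-k})\le L(\xi,b^{-k},\lambda^N)\le b^{-k}\lambda^{(d-\eps)((1-\eps)N-k-n_0)}\le Cb^{-ks},
\]
where $s=1+(d-\eps)(1-h-\eps)$ and $C$ is independent of $\xi$ and $k$. By Lemma \ref{lem:mass}, $\dim_H\graph W\ge s$. Now let $\eps\to0$. \qed

\section{Proof of Theorem B}\label{sec:B}

\subsection{Separation}
The next lemma is the only place where analyticity is needed.

\begin{lemma}\label{lem:sep}
Let $d=1$ and suppose that $W$ is not Lipschitz. There are $C_0,\kappa>0$ such that
\[
\Prob\{\xi:\ |F(\xi,j)|\le r\}\le C_0r^\kappa\qquad\text{for all integers }j\ge1\text{ and all }r>0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scale}, $|F(\sigma\xi,bj)|\ge|F(\xi,j)|$, so we may assume that $b\nmid j$. Then $j$ lies in the compact set
\[
Z=\{\tau\in\Omega:\ \tau_0=0,\ \tau_{-1}\in\{1/b,\dots,(b-1)/b\}\}.
\]
For $\ell\ge1$ define a continuous function on $\Omega$ by
\[
Y_\ell(\xi)=\sum_{n=1}^\infty(b^\ell\lambda)^{-n}\phi^{(\ell)}(\xi_{-n}).
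\]
Then $\frac{d}{ds}Y_\ell(\xi+s)=Y_{\ell+1}(\xi+s)$. Since $\phi'$ has a bounded holomorphic extension to a strip, $s\mapsto Y_1(\xi+s)$ is real analytic on $\R$. As $j$ is an integer, only the terms with $n<0$ contribute to $F(\xi,j)$. So the function $u(s)=F(\xi+s,j)$ satisfies
\begin{equation}\label{eq:der}
u^{(\ell)}(s)=Y_\ell(\xi+j+s)-Y_\ell(\xi+s),\qquad\ell\ge1.
\end{equation}

We claim that for every $(\xi,\tau)\in\Omega\times Z$ there is an $\ell$ with $Y_\ell(\xi+\tau)\ne Y_\ell(\xi)$. Otherwise $Y_1(\cdot+\tau)=Y_1$ on the orbit $\xi+\R$ by analyticity, and hence on $\Omega$ by density. By Lemma \ref{lem:fourier}, some $c_m$ is nonzero. For each $n\ge1$, the Fourier coefficient of $Y_1$ at the character indexed by $m/b^n$ is
\[
\sum_{k=0}^\infty(b\lambda)^{-n-k}\,2\pi imb^k\,\widehat\phi(mb^k)=2\pi im(b\lambda)^{-n}c_m\ne0.
\]
Invariance under $\tau$ therefore forces $m\tau_{-n}=0$ for all $n\ge1$. But the points $\tau_{-n}$ are distinct, since $b^n\tau_{-n}=0\ne b^{n-1}\tau_{-n}$, while $mx=0$ has finitely many solutions in $\R/\Z$. This proves the claim.

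By compactness, there are $\ell_0$ and $c>0$ such that $\max_{\ell\le\ell_0}|Y_\ell(\xi+\tau)-Y_\ell(\xi)|\ge2c$ on $\Omega\times Z$. Each $Y_{\ell+1}$ is bounded. So by \eqref{eq:der} there is $a>0$, independent of $\xi$ and $j$, such that $|u^{(\ell)}|\ge c$ on $[0,a]$ for some $\ell=\ell(\xi,j)\in\{1,\dots,\ell_0\}$.

Suppose that the closed set $\{s\in[0,a]:|u(s)|\le r\}$ has measure $\theta>0$. It then contains $\ell+1$ points with mutual distances at least $\theta/\ell$. The divided difference of $u$ at these points is a value of $u^{(\ell)}/\ell!$, so
\[
c/\ell!\le(\ell+1)\,r\,(\ell/\theta)^\ell.
\]
Thus $\theta=O(r^{1/\ell_0})$ for $r\le1$, uniformly in $\xi$ and $j$. The average of $\theta$ over $\xi$ is $a\,\Prob\{|F(\cdot,j)|\le r\}$, and the lemma follows with $\kappa=1/\ell_0$.
\end{proof}

\subsection{An excluded annulus}

\begin{lemma}\label{lem:gap}
Suppose that $\Phi$ is not ergodic. Then there are a nonzero subspace $U\subset\R^d$ and $\rho>0$ with the following property. For every $\eps>0$ there are a compact set $A\subset\Omega$ with $\Prob(A)>1-\eps$ and an integer $n_0\ge1$ such that
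\[
\xi\in A,\quad t\in b^{n_0}\Z,\quad\xi+t\in A\quad\Longrightarrow\quad|\pi_UF(\xi,t)|\notin[\lambda\rho,\rho].
\]
\end{lemma}

\begin{proof}
Let $D$ be an invariant Borel set that is neither null nor conull. Its fibres $D_\xi=\{y:(\xi,y)\in D\}$ satisfy
\begin{equation}\label{eq:fibre}
D_{\xi+t}=D_\xi+F(\xi,t).
\end{equation}
We regard them as points of the space $\mathcal M$ of Borel subsets of $\R^d$ modulo null sets, with the distance $\int_{E\triangle E'}e^{-|y|}\,dy$. This is a separable metric space, the map $(E,v)\mapsto E+v$ is continuous, and $\xi\mapsto D_\xi$ is Borel by Fubini's theorem.

The periods of $D_\xi$ form a closed subgroup $P_\xi=\{v:D_\xi+v=D_\xi\text{ in }\mathcal M\}$ of $\R^d$. By \eqref{eq:fibre}, $P_{\xi+t}=P_\xi$. For a closed ball $Q$, the elements of $\mathcal M$ having a period in $Q$ form a closed set. So $\{\xi:P_\xi\cap Q\ne\emptyset\}$ is an invariant Borel set, and has measure $0$ or $1$. Letting $Q$ run through the balls with rational centre and radius, we see that $P_\xi$ equals a fixed closed subgroup $P$ for almost every $\xi$.

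If $P=\R^d$, then almost every fibre is null or conull. The set of $\xi$ with $D_\xi$ null is invariant, so $D$ itself would be null or conull. Hence $P\ne\R^d$. Let $V$ be the largest subspace contained in $P$, and put $U=V^\perp\ne\{0\}$. The closed group $P\cap U$ contains no line, so it is discrete. Choose $\rho>0$ smaller than the length of each of its nonzero elements.

By Lusin's theorem, there is a compact set $A$ with $\Prob(A)>1-\eps$ on which $P_\xi=P$ and $\xi\mapsto D_\xi$ is continuous. Suppose that no $n_0$ works. Then for each $n$ there are $\xi^{(n)}\in A$ and $t_n\in b^n\Z$ such that $\xi^{(n)}+t_n\in A$ and the vector $v_n=\pi_UF(\xi^{(n)},t_n)$ has length in $[\lambda\rho,\rho]$. By \eqref{eq:fibre} and the inclusion $V\subset P$,
\[
D_{\xi^{(n)}+t_n}=D_{\xi^{(n)}}+v_n\qquad\text{in }\mathcal M.
\]
All coordinates of $t_n$ with index at least $-n$ vanish, so $t_n\to0$ in $\Omega$. Along a subsequence, $\xi^{(n)}\to\xi\in A$ and $v_n\to v$. In the limit, $D_\xi=D_\xi+v$. Thus $v\in P\cap U$ and $0<|v|\le\rho$, contrary to the choice of $\rho$.
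\end{proof}

\subsection{Counting}
Fix an integer $M$ such that every subset of $\R^d$ of diameter at most $1$ is a union of $M$ sets of diameter at most $\lambda$.

\begin{lemma}\label{lem:count}
Let $B\subset\Z$ be finite and let $X\subset\R^d$. If every distance between distinct points of $X$ lies in $\bigcup_{n\in B}(\rho\lambda^{n+1},\rho\lambda^n]$, then $\#X\le M^{\#B}$.
\end{lemma}

\begin{proof}
This is clear if $B$ is empty. Otherwise let $n=\min B$. The set $X$ has diameter at most $\rho\lambda^n$, so it is a union of $M$ sets of diameter at most $\rho\lambda^{n+1}$. Each of these satisfies the hypothesis with $B\setminus\{n\}$ in place of $B$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $U$ and $\rho$ from Lemma \ref{lem:gap}, and write $f=\pi_UF$. This function also satisfies \eqref{eq:cocycle} and \eqref{eq:scale}. Let $e\in U$ be a unit vector. Since $q=0$, Lemma \ref{lem:sep} applies to $\langle e,\phi\rangle$. As $|f|\ge|\langle e,F\rangle|$, its estimate holds for $f$. Fix an integer $K$ with $b\lambda^{\kappa(K-1)}<1$. For $j\ge1$ we have $f(\xi,jb^{-k})=\lambda^kf(\sigma^k\xi,j)$, and so
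\[
\Prob\{\xi:\ |f(\xi,jb^{-k})|\le\rho\lambda^{Kk}\}\le C_0\rho^\kappa\lambda^{\kappa(K-1)k}.
\]
These bounds are summable over $k\ge1$ and $1\le j\le b^k$.

Now fix $0<\eps<1$, and take $A$ and $n_0$ from Lemma \ref{lem:gap}. By the Borel--Cantelli lemma and \eqref{eq:birk}, there are a Borel set $G$ of positive measure and an integer $k_0$ such that, for all $\xi\in G$ and $k\ge k_0$:
\begin{enumerate}
\item[(a)] $|f(\xi,jb^{-k})|>\rho\lambda^{Kk}$ for all integers $1\le j\le b^k$;
\item[(b)] $\#B_{Kk}(\xi)\le\eps Kk$.
\end{enumerate}
Fix $\xi\in G$ and $k\ge k_0$, put $r_k=\rho\lambda^{k+n_0}/2$, and let
\[
S=\{t\in[0,1]:\ \xi+t\in G,\ |f(\xi,t)|\le r_k\}.
\]
We bound the number of points of $S$ in one coset of $b^{-k}\Z$. Sort these points $t$ into classes according to the set $B=B_{Kk}(\xi+t)$.

Let $t<t'$ belong to the class of $B$, and put
\[
v=f(\xi,t')-f(\xi,t)=f(\xi+t,t'-t).
\]
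By (a) at the point $\xi+t$ and the definition of $S$, we have $\rho\lambda^{Kk}<|v|\le\rho\lambda^{k+n_0}$. So $|v|\in(\rho\lambda^{n+1},\rho\lambda^n]$ for some $n$ with $k+n_0\le n<Kk$. Then $b^n(t'-t)\in b^{n_0}\Z$, and by \eqref{eq:scale},
\[
\bigl|f\bigl(\sigma^n(\xi+t),\,b^n(t'-t)\bigr)\bigr|=\lambda^{-n}|v|\in(\lambda\rho,\rho].
\]
By Lemma \ref{lem:gap}, one of the points $\sigma^n(\xi+t)$ and $\sigma^n(\xi+t')$ lies outside $A$. In either case $n\in B$. Thus $f(\xi,\cdot)$ is injective on the class, and its image satisfies the hypothesis of Lemma \ref{lem:count}. So the class has at most $M^{\#B}$ points.

Summing over $B\subset\{0,\dots,Kk-1\}$ and using (b), we find that the coset contains at most
\[
\sum_{\#B\le\eps Kk}M^{\#B}\le\eps^{-\eps Kk}\sum_B(\eps M)^{\#B}=\bigl(\eps^{-\eps}(1+\eps M)\bigr)^{Kk}=b^{\delta k}
\]
points of $S$, where $\delta=K\log_b\bigl(\eps^{-\eps}(1+\eps M)\bigr)$. Since $K$ and $M$ do not depend on $\eps$, we have $\delta\to0$ as $\eps\to0$, and we may assume that $\delta<1$. Integrating over the cosets gives
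\[
|S|\le b^{-(1-\delta)k}=Cr_k^{(1-\delta)/h},
\]
with $C$ independent of $\xi$ and $k$. Since $|f|\le|F|$, Lemma \ref{lem:mass} yields $\dim_H\graph W\ge(1-\delta)/h$. Now let $\eps\to0$.
\end{proof}

\section{Proofs of Main Theorem 2 and Corollary \ref{cor}}\label{sec:last}

\begin{proof}[Proof of Main Theorem 2]
Now $c_m=c_m(\lambda)$ is a vector in $\mathbb C^d$. By Lemma \ref{lem:fourier}, $\langle v,W\rangle$ is Lipschitz exactly when $v$ is orthogonal to all the vectors $\operatorname{Re}c_m(\lambda)$ and $\operatorname{Im}c_m(\lambda)$. So $d-q(\phi,\lambda,b)$ is the rank of this family. Each $c_m$ is a power series in $1/\lambda$ with radius of convergence at least $b^3$. These series do not all vanish identically, because $\phi$ is not constant. Hence the largest rank, $d-p$, is positive. Choose a minor of order $d-p$ that is nonzero at some $\lambda$. It is analytic on a neighbourhood of $[1/b,1]$, so it has finitely many zeros in this interval. Away from these zeros, $q=p$.
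\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $v\ne0$, the function $\langle v,\phi\rangle$ has the form $|v|\cos(2\pi x+\beta)$, and for it $|c_1|=|v|/2\ne0$. So $q=0$ by Lemma \ref{lem:fourier}, and Main Theorem 1 applies with $d=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} K. Bara\'nski, \emph{On the complexification of the Weierstrass non-differentiable function}, Ann. Acad. Sci. Fenn. Math. 27 (2002), 325--340.

\bibitem{BBR} K. Bara\'nski, B. B\'ar\'any and J. Romanowska, \emph{On the dimension of the graph of the classical Weierstrass function}, Adv. Math. 265 (2014), 32--59.

\bibitem{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, \emph{Hausdorff dimension of planar self-affine sets and measures}, Invent. Math. 216 (2019), 601--659.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. 174 (2011), 1111--1162.

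\bibitem{Ho14} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

\bibitem{Ho15} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$}, arXiv:1503.09043.

\bibitem{Hopf} E. Hopf, \emph{Ergodentheorie}, Springer, Berlin, 1937.

\bibitem{HL} T.-Y. Hu and K.-S. Lau, \emph{Fractal dimensions and singularities of the Weierstrass type functions}, Trans. Amer. Math. Soc. 335 (1993), 649--665.

\bibitem{KMY} J. L. Kaplan, J. Mallet-Paret and J. A. Yorke, \emph{The Lyapunov dimension of a nowhere differentiable attracting torus}, Ergodic Theory Dynam. Systems 4 (1984), 261--281.

\bibitem{Kel} G. Keller, \emph{A simpler proof for the dimension of the graph of the classical Weierstrass function}, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017), 169--181.

\bibitem{KK} S. Kittle and C. Kogler, \emph{The exact overlaps conjecture for self-similar measures on the real line}, arXiv:2610.10511.

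\bibitem{Led} F. Ledrappier, \emph{On the dimension of some graphs}, Contemp. Math. 135 (1992), 285--293.

\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.

\bibitem{Lin} E. Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. 163 (2006), 165--219.

\bibitem{Liu} P. Liu, \emph{Hausdorff dimension of graphs of Weierstrass-type functions}, arXiv:2612.15169.

\bibitem{MW} R. D. Mauldin and S. C. Williams, \emph{On the Hausdorff dimension of some graphs}, Trans. Amer. Math. Soc. 298 (1986), 793--803.

\bibitem{RS21} H. Ren and W. Shen, \emph{A dichotomy for the Weierstrass-type functions}, Invent. Math. 226 (2021), 1057--1100.

\bibitem{RS24} H. Ren and W. Shen, \emph{The high-dimensional Weierstrass functions}, arXiv:2404.06778.

\bibitem{Sch} K. Schmidt, \emph{Cocycles on ergodic transformation groups}, Macmillan Lectures in Mathematics 1, Macmillan Company of India, Delhi, 1977.

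\bibitem{Shen} W. Shen, \emph{Hausdorff dimension of the graphs of the classical Weierstrass functions}, Math. Z. 289 (2018), 223--266.

\end{thebibliography}

\end{document}
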